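\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\al}{{\boldsymbol{\alpha}}}
\newcommand{\p}{{\boldsymbol{p}}}
\newcommand{\n}{{\boldsymbol{n}}}
\newcommand{\x}{{\boldsymbol{x}}}
\newcommand{\z}{{\boldsymbol{z}}}
\numberwithin{equation}{section}

\title{The Generalized Niven Formula by Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niven's formula produces an ellipsoidal harmonic from the associated
sphero-conal harmonic. Volkmer extended it from the Laplace equation to the
Dunkl equation. A short algebraic proof of this extension is given: a
telescoping sum shows that Niven's operator changes each quadratic factor $K$
of the sphero-conal harmonic into a factor $K-1$. The proof also covers the
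parameter values that were previously excluded.
\end{abstract}

\section{Introduction}

Apart from a monomial factor, an ellipsoidal harmonic is a product of quadratic
polynomials that vanish on confocal quadrics. Replacing each quadric by its
asymptotic cone gives a sphero-conal harmonic. In 1891 Niven \cite{Ni} found a
differential operator that undoes this replacement.

Volkmer \cite{Vo} developed both kinds of harmonics in $k+1$ variables
$\x=(x_0,\dots,x_k)$ for the Dunkl operator
\begin{equation}\label{1:Dunkl}
 \Delta_\al:=\sum_{j=0}^k\D_j^2,\qquad
 \D_ju(\x):=\frac{\partial u}{\partial x_j}(\x)
 +\alpha_j\frac{u(\x)-u(\sigma_j\x)}{x_j}.
\end{equation}
Here $\sigma_j$ changes the sign of $x_j$, and $\alpha_j>-\frac12$. Let
$a_0<\dots<a_k$ be the parameters of the confocal family, and put
\begin{equation}\label{1:gamma}
 L:=\sum_{j=0}^k a_j\D_j^2,\qquad
 \gamma:=\frac{1-k}2-\sum_{j=0}^k\alpha_j<1 .
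\end{equation}
The main theorem of \cite{Vo}, proved in Section~6 of that paper, asserts that
for $\gamma\ne0$ a generalized ellipsoidal harmonic $F$ of degree $m$ and the
associated sphero-conal harmonic $G$ satisfy
\begin{equation}\label{1:Niven}
 F=\sum_{i=0}^m\frac{(-1)^i}{2^{2i}\,i!\,(\gamma+1-m)_i}\,L^iG,
\end{equation}
where $(c)_i=c(c+1)\cdots(c+i-1)$.

We will prove \eqref{1:Niven} by showing that its two sides have the same
factors and the same terms of highest degree. No result from the literature is
assumed. Section~2 defines $F$ and $G$ and, for completeness, verifies
$\Delta_\al G=0$. Section~3 contains the telescoping sum, which involves just
one quadratic factor. Niven's formula is deduced in Section~4 and illustrated
in Section~5.

Several proofs are known for the Laplace equation. Niven's method, in the version
of Whittaker and Watson \cite[Chapter 23]{WW}, multiplies out the product $F$
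and computes the effect of $L$ on each of the resulting elementary symmetric
functions. Kalnins and Miller \cite{KM} use the operator characterization of
separation of variables and interpret Niven's operator as an intertwining
operator for the conformal group. The method of Hobson \cite[p.~483]{Hob} is the
one that Volkmer carries over to \eqref{1:Dunkl}. It begins with a formula for
the action of an arbitrary homogeneous polynomial in $\D_0,\dots,\D_k$ on a
radial function; another proof of that formula was later given by Shimeno
\cite{Sh}. The formula is applied twice to the fundamental solution
$\|\x\|^{2\gamma}$, and the results are compared by means of an auxiliary
polynomial, a change of scale and the ellipsoidal coordinate $t_0$. The proof
below needs neither the expansion of $F$, nor symmetry operators, nor Hobson's
formula, the fundamental solution or curvilinear coordinates.

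Our computational tools are old. Lemma~\ref{2:l} is Niven's calculation with the
parameters $\alpha_j$ inserted; compare \cite[Section~3]{Gr}. The commutation
rule and the telescoping in Lemma~\ref{3:l} are, for the form $\|\x\|^2$, the
standard ones behind the projection onto harmonic polynomials; see Dunkl and Xu
\cite[Chapter~5]{DX}. The freedom to add a multiple of $\Delta_\al$ to $L$ is
also used in \cite[Section~6]{Vo}, where the multiple is determined by $t_0$.
What we add is the idea of letting the multiple run through the zeros of the
Stieltjes polynomial, which reduces the formula to a statement about
divisibility.

\section{Generalized ellipsoidal and sphero-conal harmonics}

The definitions are those of \cite{Vo}. Fix
$\p=(p_0,\dots,p_k)\in\{0,1\}^{k+1}$. A \emph{Stieltjes quasi-polynomial} is a
function
\[
 E(t)=\prod_{j=0}^k|t-a_j|^{p_j/2}\prod_{\ell=1}^n(t-\theta_\ell),
\]
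with distinct real numbers $\theta_1,\dots,\theta_n$ different from all $a_j$,
that solves
\begin{equation}\label{2:Fuchs}
 \prod_{j=0}^k(t-a_j)\Bigg[E''+\sum_{j=0}^k\frac{\alpha_j+\frac12}{t-a_j}E'\Bigg]
 +\Bigg[\sum_{i=0}^{k-1}\lambda_it^i
 -\frac12\sum_{j=0}^k\frac{p_j\alpha_jA_j}{t-a_j}\Bigg]E=0
\end{equation}
for some constants $\lambda_i$, where $A_j:=\prod_{i\ne j}(a_j-a_i)$. With
\[
 \x^\p:=x_0^{p_0}\cdots x_k^{p_k},\qquad
 K_\ell:=\sum_{j=0}^k\frac{x_j^2}{\theta_\ell-a_j},
\]
the \emph{generalized ellipsoidal} and \emph{sphero-conal harmonics} belonging
to $E$ are
\begin{equation}\label{2:FG}
 F:=\x^\p\prod_{\ell=1}^n(K_\ell-1),\qquad G:=\x^\p\prod_{\ell=1}^nK_\ell .
\end{equation}
Their degree is $m:=2n+p_0+\dots+p_k$. The polynomials $F_{\n,\p}$ and
$G_{\n,\p}$ of \cite{Vo}, where $n=|\n|$, are $F$ and $G$ multiplied by one and
the same constant $c_{\n,\p}$, which has no influence on \eqref{1:Niven}.

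We abbreviate $\beta_j:=\alpha_j+p_j+\frac12$ and $z_j:=x_j^2$. For either value
of $p_j$, definition \eqref{1:Dunkl} gives
\[
 \D_j^2x_j^{2s+p_j}=4s(s-1+\beta_j)\,x_j^{2s+p_j-2},\qquad s=0,1,2,\dots.
\]
Hence, for every polynomial $P$ in $\z=(z_0,\dots,z_k)$,
\begin{equation}\label{2:D}
 \D_j^2\big[\x^\p P(\z)\big]
 =4\x^\p\big(z_j\partial_j^2+\beta_j\partial_j\big)P(\z),
 \qquad \partial_j:=\frac{\partial}{\partial z_j}.
\end{equation}

\begin{lemma}\label{2:l}
We have $\Delta_\al G=0$.
\end{lemma}

\begin{proof}
If $E(t)=(t-\theta_\ell)h(t)$, then $E''/E'=2h'/h$ at $t=\theta_\ell$. At this
point \eqref{2:Fuchs} therefore reduces to Stieltjes' relation
\begin{equation}\label{2:zeros}
 \sum_{j=0}^k\frac{\beta_j}{\theta_\ell-a_j}
 +\sum_{q\ne\ell}\frac2{\theta_\ell-\theta_q}=0 .
\end{equation}
The $K_\ell$ are linear in $\z$, and for $q\neq\ell$
\[
 \sum_{j=0}^kz_j\,\partial_jK_\ell\,\partial_jK_q
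 =\sum_{j=0}^k\frac{z_j}{(\theta_\ell-a_j)(\theta_q-a_j)}
 =\frac{K_q-K_\ell}{\theta_\ell-\theta_q}.
\]
So \eqref{2:D} and the product rule yield
\[
 \frac{\Delta_\al G}{4G}
 =\sum_{\ell=1}^n\frac1{K_\ell}\sum_{j=0}^k\frac{\beta_j}{\theta_\ell-a_j}
 +\sum_{\ell=1}^n\sum_{q\ne\ell}\frac1{\theta_\ell-\theta_q}
  \left(\frac1{K_\ell}-\frac1{K_q}\right).
\]
The total coefficient of $1/K_\ell$ is zero by \eqref{2:zeros}.
\end{proof}

\section{A telescoping sum}

Let
\[
 b_i:=\frac1{2^{2i}\,i!\,(\gamma+1-m)_i},\qquad i=0,1,\dots,n.
\]
For $1\le i\le n$ we have $i\le m-1$, so $\gamma-m+i<0$ by \eqref{1:gamma}.
Thus no denominator vanishes, and
\begin{equation}\label{3:b}
 4i(m-\gamma-i)\,b_i=-b_{i-1},\qquad i=1,\dots,n.
\end{equation}

\begin{lemma}\label{3:l}
For a real number $\theta$ different from all $a_j$, set
\[
 K:=\sum_{j=0}^k\frac{x_j^2}{\theta-a_j},\qquad
 \Lambda:=\sum_{j=0}^k(\theta-a_j)\D_j^2=\theta\Delta_\al-L .
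\]
If $n\ge1$ and $v=\x^\p P(\z)$, where $P$ is any homogeneous polynomial of degree
$n-1$, then
\begin{equation}\label{3:key}
 \sum_{i=0}^nb_i\Lambda^i(Kv)=(K-1)\sum_{i=0}^{n-1}b_i\Lambda^iv .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\x^\p Q(\z)$ be a polynomial, homogeneous of degree $d$ in $\x$. By
\eqref{2:D}, the product rule and Euler's identity,
\begin{equation}\label{3:comm}
 \Lambda(Kw)-K\Lambda w=4\x^\p\sum_{j=0}^k(2z_j\partial_j+\beta_j)Q
 =4(d+1-\gamma)w .
\end{equation}
It follows that
\begin{equation}\label{3:power}
 \Lambda^i(Kv)=K\Lambda^iv+4i(m-\gamma-i)\Lambda^{i-1}v,\qquad i=1,\dots,n.
\end{equation}
Indeed, the case $i=1$ is \eqref{3:comm} with $w=v$, $d=m-2$. To pass from $i$
to $i+1$, apply $\Lambda$, use \eqref{3:comm} with $w=\Lambda^iv$, $d=m-2-2i$,
and note that
\[
 i(m-\gamma-i)+(m-\gamma-2i-1)=(i+1)(m-\gamma-i-1).
\]
From \eqref{3:b} and \eqref{3:power} we get
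\[
 b_i\Lambda^i(Kv)=K\,b_i\Lambda^iv-b_{i-1}\Lambda^{i-1}v,\qquad i=1,\dots,n.
\]
Sum these equations and add $b_0Kv$ to both sides. Since $\Lambda^nv=0$ by
\eqref{2:D}, the result is \eqref{3:key}.
\end{proof}

\section{Niven's formula}

We want to identify the polynomial
\[
 U:=\sum_{i=0}^nb_i(-L)^iG .
\]
By \eqref{2:D} it has the form $U=\x^\p R(\z)$, where $R$ is a polynomial of
degree $n$ whose homogeneous part of highest degree is $K_1\cdots K_n$.

The operators $\D_j$ act on different variables, so $L$ commutes with
$\Delta_\al$. By Lemma~\ref{2:l},
\[
 (-L)^iG=(\theta\Delta_\al-L)^iG\qquad\text{for every }\theta\in\R .
\]
Hence, for each $\ell=1,\dots,n$, the polynomial $U$ is the left-hand side of
\eqref{3:key} with $\theta=\theta_\ell$ and $v=G/K_\ell$. The sum on the
right-hand side of \eqref{3:key} is $\x^\p$ times a polynomial in $\z$, so
$K_\ell-1$ divides $R$ in $\R[\z]$.

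The polynomials $K_1-1,\dots,K_n-1$ have degree one in $\z$. No two of them are
proportional, because their constant terms agree while their linear terms
differ. Therefore their product divides $R$. Comparing the terms of degree $n$,
we find that $R$ equals this product, that is, $U=F$. This establishes our
result.

\begin{theorem}\label{4:t}
Let $a_0<\dots<a_k$ and $\alpha_0,\dots,\alpha_k>-\frac12$. For every Stieltjes
quasi-polynomial, the harmonics $F$ and $G$ in \eqref{2:FG} are related by
\begin{equation}\label{4:Niven}
 F=\sum_{i=0}^n\frac{(-1)^i}{2^{2i}\,i!\,(\gamma+1-m)_i}
 \big(a_0\D_0^2+\dots+a_k\D_k^2\big)^iG .
\end{equation}
If $\gamma\ne0$, the upper limit $n$ may be replaced by $m$, which gives
\eqref{1:Niven}.
\end{theorem}

The last statement holds because $L^iG=0$ for $i>n$ by \eqref{2:D}, while
$(\gamma+1-m)_i\ne0$ for $i\le m$ when $\gamma<1$ and $\gamma\neq0$. Formula
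\eqref{4:Niven} itself remains true for $\gamma=0$, the case excluded in
\cite{Vo}.

\section{Examples}

First let $n=1$, the other parameters being arbitrary, and put
$\beta:=\beta_0+\dots+\beta_k=m-1-\gamma$. By \eqref{2:D} and \eqref{2:zeros},
\[
 LG=4\x^\p\sum_{j=0}^k\frac{a_j\beta_j}{\theta_1-a_j}=-4\beta\,\x^\p .
\]
The right-hand side of \eqref{4:Niven} is $G+LG/(4\beta)=\x^\p(K_1-1)$, in
agreement with \eqref{2:FG}.

For an example with $\gamma=0$, take $k=1$, $a_0=-1$, $a_1=1$ and
$\alpha_j=p_j=0$. Then $E(t)=t^2-\frac12$ solves \eqref{2:Fuchs} with
$\lambda_0=-4$. The two quadratic forms are
$2(x_0^2-x_1^2)\pm\sqrt2\,(x_0^2+x_1^2)$, so that
\[
 G=2\big(x_0^4-6x_0^2x_1^2+x_1^4\big),\qquad F=G-4\big(x_0^2-x_1^2\big)+1 .
\]
Here $LG=-48(x_0^2-x_1^2)$ and $L^2G=192$. Thus
$F=G+\frac1{12}LG+\frac1{192}L^2G$, which is \eqref{4:Niven} for $m=4$.

\end{document}
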